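\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
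\newcommand{\bD}{\mathbf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Branching loci of $\mathbb Z_2$-harmonic spinors]{A short proof of the regularity of branching loci for $\mathbb Z_2$-harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Parise and Zhang proved that, near a branch point of frequency $\frac12$, the branching locus of a $\mathbb Z_2$-harmonic spinor is a submanifold as regular as the ambient data, smooth or real-analytic. We give a short self-contained proof in the same generality. Both of its stages rest on one elementary Liouville theorem and on interior estimates away from the branching locus.
\end{abstract}

\maketitle

\section{Introduction}

A $\mathbb Z_2$-harmonic spinor is a solution of the Dirac equation that is defined only up to sign. Such spinors describe degenerations in gauge theory \cite{Tau14}, and their deformation theory \cite{Tak17,Par23} assumes that the set along which they branch is a submanifold. This paper is about the proof that it is one near points of lowest vanishing order.

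Consider a Riemannian manifold $M$ of dimension $n\ge2$ and a real or complex spinor bundle $E\to M$, with metric $h$, Clifford multiplication $\mathfrak c$ and compatible connection $\nabla$. Its Dirac operator $\cD=\sum_j\mathfrak c(e_j)\nabla_{e_j}$ satisfies $\cD^2=\nabla^*\nabla+\mathscr R$ for a curvature term $\mathscr R$. A \emph{$\mathbb Z_2$-harmonic spinor} is a $W^{1,2}_{\loc}$ section $u$ of the bundle of unordered pairs $\{v,-v\}$, $v\in E$, such that $\cD u=0$ almost everywhere. It has a continuous representative (Proposition~\ref{prop:holder}). We write $Z_u$ for its zero set and $\mathcal B_u\subset Z_u$ for its \emph{branching locus}, the set of points near which $u$ has no continuous single-valued lift. The \emph{frequency} at $p$ is
\[
N_u(p,0)=\lim_{r\downarrow0}N_u(p,r),\qquad
N_u(p,r)=\frac{r\int_{B_r(p)}\bigl(|\nabla u|^2+\langle\mathscr Ru,u\rangle\bigr)}{\int_{\partial B_r(p)}|u|^2}.
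\]

We reprove the main result of Li, Parise and Zhang \cite[Theorem 1]{LPZ26}.

\begin{maintheorem}\label{thm:main}
Suppose that the data $(M,E,h,\mathfrak c,\nabla)$ are smooth (resp.\ real-analytic), that $u$ is a nonzero $\mathbb Z_2$-harmonic spinor, and that $N_u(p_0,0)=\frac12$ at a point $p_0\in\mathcal B_u$. Then, in a neighbourhood of $p_0$, the set $\mathcal B_u$ is an embedded smooth (resp.\ real-analytic) submanifold of codimension two.
\end{maintheorem}

\begin{remark}
The proof relates to earlier work as follows.
\begin{enumerate}
\item (\textit{Earlier results}) Taubes \cite{Tau14} introduced the frequency analysis of $Z_u$, and B.~Zhang \cite{Zha17} proved its rectifiability in dimension four. Krummel \cite{Kru14}, building on Krummel--Wickramasekera \cite{KW13}, studied analyticity of branch sets of two-valued harmonic functions. Examples of Chen and He \cite{CH26} show that $\mathcal B_u$ need not be a submanifold everywhere.

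\item (\textit{The original proof}) The only previous proof of Theorem~\ref{thm:main} that we know is that of \cite{LPZ26}. It shows that $u$ minimises an energy, appeals to the theory of multivalued minimisers, and obtains $C^{1,\alpha}$-regularity from Simon's non-concentration estimates \cite{Sim93}. It then develops an $L^2$ theory for a Grushin-type second variation, runs a Campanato iteration with polynomial corrections, and estimates the differentiated equations order by order. We need none of these steps.

\item (\textit{Borrowed ideas}) From \cite{LPZ26} we keep the division into two stages, the validity of the integrated Weitzenb\"ock formula for two-valued Sobolev maps, and the use of the Dirac equation on the lowest Fourier mode of the linear problem. The partial Legendre transform comes from \cite{KNS78,Kru14,LPZ26}. Proposition~\ref{prop:improve} is modelled on the neck improvement theorem of Brendle and Choi \cite[Theorem 4.4]{BC19}, and Proposition~\ref{prop:schauder} on Simon's scaling proof of Schauder estimates \cite{Sim97}. The last step is Angenent's parameter trick \cite{Ang90}, which Koch, R\"uland and Shi \cite{KRS17} combined with a Legendre transform for the thin obstacle problem.

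\item (\textit{What is assumed}) We quote no result from the papers above. We use textbook facts on Sobolev spaces, harmonic functions and interior elliptic estimates \cite{GT}, and the almost everywhere differentiability and chain rule for two-valued Sobolev maps \cite{DLS11}.
\end{enumerate}
\end{remark}

\subsection{Proof strategy}
Take geodesic coordinates $x=(z,y)\in\C\times\R^{n-2}$ centred at $p_0$, and identify the fibres with $E_0=E_{p_0}$ by radial parallel transport. Forget any complex structure that $E$ may have, and let $i$ act on $E_0$ as $\mathfrak c(e_2)\mathfrak c(e_1)$. The basic solution of the flat equation is then $\pm z^{1/2}a$ with $a\in E_0$. It branches along $P=\{z=0\}$.

\smallskip
\textbf{Part I: Asymptotics at nearby zeros.}
Since $\frac12$ is the least frequency of a zero, compactness shows that $u$ is close to a rotated basic solution at every small scale around every zero near $p_0$. We measure the error only at a definite distance from $Z_u$. Up to a lower-order term, the error at one centre and scale is at most half of the largest error at comparable centres and scales. This comparison involves smaller scales as well as larger ones, which is why no estimate across $Z_u$ is required. Iterating it gives the following.

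\begin{maintheorem}\label{thm:asymptotics}
In the setting of Theorem~\ref{thm:main}, $Z_u$ has measure zero near $0$. After rotating the coordinates and multiplying $u$ by a constant, there are a unit vector $a\in E_0$, an exponent $\alpha\in(0,\frac12]$ and, for $q\in Z_u$ near $0$, real-linear maps $\ell_q:\R^n\to\C$ and $T_q:\C\to E_0$ with these properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item As $q\to0$, we have $\ell_q\to z$ and $T_q\to(w\mapsto wa)$.
\item Put $\Phi_q(x)=\pm T_q(\ell_q(x-q)^{1/2})$. If $x\notin Z_u$ is near $0$, $q$ is a zero nearest to $x$, and $d=|x-q|$, then $|\ell_q(x-q)|\ge d/C$, and suitable local branches satisfy
\begin{equation}\label{eq:asymptotics}
|D^k(u-\Phi_q)(x)|\le C_kd^{1/2+\alpha-k},\qquad k\ge0.
\end{equation}
\end{enumerate}
\end{maintheorem}

\textbf{Part II: Higher regularity.}
Split $v\in E_0$ as $v=v^\parallel a+v^\perp$, with $v^\parallel\in\C$ and $v^\perp\perp\C a$. The maps
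\begin{equation}\label{eq:legendre}
\zeta=(u^\parallel)^2,\qquad \Theta=(\zeta,y),\qquad \widetilde W=\tfrac12(\zeta-z)a+u^\parallel u^\perp
\end{equation}
are single-valued. We use $\Theta$ as a chart and $W=\widetilde W\circ\Theta^{-1}$ as the unknown.

\begin{maintheorem}\label{thm:higher}
Near $0$, the map $\Theta$ is bi-Lipschitz, $\mathcal B_u=Z_u$ is the graph $\{z=-2W^\parallel(0,y)\}$, and $W$ is smooth in $y$ with
\[
|D_y^kW|\le C_k\qquad(\text{resp. }|D_y^kW|\le C^{k+1}k!),\qquad k\ge0.
\]
\end{maintheorem}

Theorem~\ref{thm:main} is an immediate consequence. To prove Theorem~\ref{thm:higher} we transform the first-order equation itself. Its linearisation satisfies a Schauder estimate in a Banach algebra, by the Liouville theorem already used in Part I. The parameter trick then controls all tangential derivatives at once.

\subsection{Organisation}
Section~\ref{sec:models} treats continuity, frequency and blow-ups. Section~\ref{sec:decay} contains the Liouville theorem and the proof of Theorem~\ref{thm:asymptotics}. Section~\ref{sec:legendre} sets up the transformed equation, Section~\ref{sec:frozen} proves the Schauder estimate, and Section~\ref{sec:tangential} proves Theorem~\ref{thm:higher}.

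\part{Asymptotics at nearby zeros}

\section{H\"older regularity and frequency-\texorpdfstring{$\frac12$}{1/2} models}\label{sec:models}

\subsection{Geometric setting}
We regard $E_0$ as a Euclidean space with inner product $\operatorname{Re}h$. Extend the coordinate basis at $p_0$ to an orthonormal frame by radial parallel transport, and let $\Lambda(x)$ be the matrix whose columns $\Lambda_j(x)$ are the frame vectors. Clifford multiplication is parallel, so
\begin{equation}\label{eq:dirac}
\cD u=\sum_j\gamma_j\,Du\,\Lambda_j(x)+\Gamma(x)u,\qquad\Lambda(0)=\mathrm{Id}.
\end{equation}
Here $D$ is the coordinate derivative, the $\gamma_j$ are constant, skew and anticommuting with $\gamma_j^2=-1$, and $\Lambda,\Gamma$ are smooth (resp.\ real-analytic). Put $\gamma(x)=\sum x_j\gamma_j$ and $\cD_0=\sum\gamma_j\partial_j$, so that $\cD_0^2=-\Delta$.

A \emph{two-valued map} takes values in $E_0/\pm$, with the metric $\cG(v,w)=\min|v\pm w|$. Define
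\[
\iota:E_0/\pm\ \to E_0\otimes E_0,\qquad\iota(v)=v\otimes v/|v|,\qquad\iota(0)=0.
\]
If $c$ is the absolute cosine of the angle between $v$ and $w$, then $\cG^2=(|v|-|w|)^2+2|v||w|(1-c)$, and $|\iota v-\iota w|^2$ is the same expression with $c^2$ in place of $c$. So $\iota$ is bi-Lipschitz onto a closed set, and $v\in W^{1,2}$ exactly when $\iota v\in W^{1,2}$. For such $v$, expressions even in $(v,Dv)$ are defined almost everywhere, and $Dv=0$ almost everywhere on the zero set $Z_v$.

For $q$ near $0$, let $u_q(x)=u(q+\Lambda(q)x)$. It solves a system with uniformly smooth coefficients whose principal part at $x=0$ is $\cD_0$. Thus $v=u_q$ satisfies
\begin{equation}\label{eq:inequality}
|\cD_0v|\le\kappa(|x||Dv|+|v|)
\end{equation}
on a fixed ball, with $\kappa$ independent of $q$. A \emph{flat solution} is a two-valued $\Phi\in W^{1,2}_\loc(\R^n)$ with $\cD_0\Phi=0$. It satisfies \eqref{eq:inequality} about every centre with $\kappa=0$.

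\subsection{The integrated Weitzenb\"ock formula}
Let $S$ be the unit sphere, with $L^2$ product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We view a map $v$ on a ball as the family of maps $v(r\,\cdot)$ on $S$, and denote $r\partial_r$ by a dot. The Clifford relations give
\[
-\gamma(x)\cD_0v=\dot v-Av,\qquad A=\sum_{j<k}\gamma_j\gamma_k(x_j\partial_k-x_k\partial_j).
\]
Set
\[
H(r)=\|v\|^2,\qquad \sE(r)=r^{2-n}\int_{B_r}|Dv|^2,\qquad I(r)=r^{2-n}\int_{B_r}\bigl(|Dv|^2-|\cD_0v|^2\bigr).
\]
The first identity below is a flat form of \cite[Proposition 2.1]{LPZ26}. The embedding $\iota$ reduces it to the single-valued case.

\begin{lemma}\label{lem:weitzenbock}
Every two-valued $W^{1,2}$ map $v$ on a ball satisfies, for almost every $r$,
\begin{equation}\label{eq:I}
I=(Av,v),\qquad\dot I=2(\dot v,Av).
\end{equation}
Every two-valued $v\in W^{1,2}(S)$ satisfies
\begin{equation}\label{eq:sphere}
\|\nabla_Sv\|^2=\|Av\|^2+(n-2)(Av,v).
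\end{equation}
\end{lemma}

\begin{proof}
For smooth single-valued $v$,
\[
|Dv|^2-|\cD_0v|^2=\sum_{j\ne k}\langle\partial_jv,\gamma_j\gamma_k\partial_kv\rangle=\sum_{j\ne k}\partial_j\langle v,\gamma_j\gamma_k\partial_kv\rangle.
\]
The divergence theorem and density give $I=(Av,v)$ for single-valued $W^{1,2}$ maps. For two-valued $v$, write $\iota v=v\otimes\omega$ with $\omega=v/|v|$, and let endomorphisms of $E_0$ act on the first factor. If $J$ is skew, then $\langle v,Jv\rangle=0$ and $\langle\omega,\partial_j\omega\rangle=0$ imply
\[
\langle\iota v,J\partial_k\iota v\rangle=\langle v,J\partial_kv\rangle,\qquad
\langle\partial_j\iota v,J\partial_k\iota v\rangle=\langle\partial_jv,J\partial_kv\rangle
\]
almost everywhere. As $\gamma_j\gamma_k$ is skew for $j\ne k$, the identity for $\iota v$ is the identity for $v$.

The same argument applies on annuli. Differentiating in the outer radius gives
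\[
(r\partial_r+n-2)(Av,v)=\|\dot v\|^2+\|\nabla_Sv\|^2-\|\dot v-Av\|^2=\|\nabla_Sv\|^2-\|Av\|^2+2(\dot v,Av).
\]
For a map independent of $r$ this is \eqref{eq:sphere}. Subtracting \eqref{eq:sphere} in general gives the formula for $\dot I$.
\end{proof}

\subsection{A uniform H\"older estimate}
The next inequality takes the place of the energy comparison \cite[Proposition 3.10]{DLS11}, whose proof uses a similar division into cases.

\begin{lemma}\label{lem:gap}
Every two-valued $v\in W^{1,2}(S)$ satisfies $(Av,v)\le C\|Av\|^2$.
\end{lemma}

\begin{proof}
Let $\delta=\|\nabla_Sv\|$. Choose $b\in E_0$ with $\iota b$ nearest to the mean of $\iota v$, and put $g=\cG(v,b)$. The Sobolev--Poincar\'e inequality for $\iota v$ gives $\|g\|_{L^p}\le C\delta$ for some $p>2$. Let $K$ be a large constant. If $|b|\le K\delta$, then $\|v\|\le C_K\delta$ and so $(Av,v)\le C_K\delta\|Av\|$.

Suppose that $|b|>K\delta$. Choose a smooth even map $F:E_0\to E_0$ with $|DF|\le C$ and $F(w)=w$ for $|w-b|<|b|/2$. Then $F(v)$ is single-valued, and $(A(F(v)),b)=0$ because rotation fields are divergence-free. The difference $\langle Av,v\rangle-\langle A(F(v)),b\rangle$ is at most $|Av|g$ where $g<|b|/2$. Elsewhere $|v|+|b|\le5g$, so it is at most $C|\nabla_Sv|g\le C|\nabla_Sv|g^{p/2}|b|^{1-p/2}$. Hence
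\[
(Av,v)\le C\delta\|Av\|+CK^{1-p/2}\delta^2.
\]
For $K$ large, both cases give $(Av,v)\le C\|Av\|^2+\delta^2/n$. Now substitute \eqref{eq:sphere} and absorb.
\end{proof}

Let $v$ satisfy \eqref{eq:inequality}, and put $f=\dot v-Av$ and $\tau=\kappa r$. From now on we consider only radii for which $\tau$ is below a small fixed constant. We have $\|f\|\le\tau(\|\dot v\|+\|\nabla_Sv\|+\|v\|)$. With \eqref{eq:sphere} and the Poincar\'e inequality $r^{-n}\int_{B_r}|v|^2\le C(\sE+H)$, we obtain
\begin{equation}\label{eq:errors}
\|f\|\le C\tau(\|Av\|+\|v\|),\qquad0\le\sE-I\le C\tau^2(\sE+H).
\end{equation}

\begin{proposition}\label{prop:holder}
There is $\beta>0$ with the following property. If $v=u_q$ with $q$ and $r$ small, or if $v$ is a flat solution and $r>0$, then
\[
\|\iota v(r\,\cdot)\|_{C^\beta(B_{1/2})}^2\le C(\sE(r)+H(r)).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:errors}, $Q=I+\tau H$ is comparable to $\sE+\tau H$. By \eqref{eq:I}, \eqref{eq:errors} and Lemma~\ref{lem:gap},
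\[
\dot Q=2(Av+f,Av)+\tau H+2\tau(Av+f,v)\ge\|Av\|^2+\tfrac12\tau H\ge2\beta Q
\]
for some $\beta\in(0,1)$. Thus $\sE(s)\le C(s/r)^{2\beta}(\sE(r)+H(r))$ for $s\le r$. This holds about every centre. For centres in $B_{r/2}$ and radius $r/4$, the trace and Poincar\'e inequalities bound $\sE+H$ by $C(\sE(r)+H(r))$. Morrey's lemma, applied to $\iota v$, finishes the proof.
\end{proof}

In particular $u$ is continuous, and off $Z_u$ its local branches are smooth solutions of \eqref{eq:dirac}.

\begin{remark}[Compactness]\label{rmk:compactness}
Let $v_k$ be flat solutions, or constant multiples of $u_{q_k}(r_k\,\cdot)$ with $q_k\to0$ and $r_k\to0$. Suppose that $\sE+H$ is bounded along the sequence at each radius $R\ge1$. By Proposition~\ref{prop:holder}, a subsequence converges locally uniformly to a two-valued $\Phi\in W^{1,2}_\loc(\R^n)$. Off $Z_\Phi$, local branches converge smoothly by interior estimates, so $\cD_0\Phi=0$ there. Since $D\Phi=0$ almost everywhere on $Z_\Phi$, the limit is a flat solution.
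\end{remark}

\subsection{Frequency control}
We use $N=I/H$ as frequency function. Its monotonicity is the logarithmic convexity computation of Agmon and Nirenberg \cite{AN67} for the equation $\dot v=Av+f$.

\begin{lemma}\label{lem:frequency}
\textnormal{(i)} Let $v$ satisfy \eqref{eq:inequality}, with $H(r)>0$ and $N(r)\le1$. Put $\lambda=N(r)+C\kappa^2r^2$. Then
\[
H(s)>0,\qquad N(s)\le\lambda,\qquad H(s')\le C(s'/s)^{2\lambda}H(s)\qquad(0<s\le s'\le r).
\]
\textnormal{(ii)} For a nonzero flat solution, $H>0$, $\dot H=2NH$, and $N$ is nondecreasing. If $N\equiv\lambda$, the solution is homogeneous of degree $\lambda$.
\end{lemma}

\begin{proof}
Where $H>0$, put $\mu=\|Av-Nv\|/\|v\|$. Since $Av-Nv\perp v$, we have $\|Av\|^2=(\mu^2+N^2)H$, and \eqref{eq:I} gives
\[
\dot N=2\mu^2+2(f,Av-Nv)/H,\qquad\dot H/H=2N+2(f,v)/H.
\]
For (i), let $(s_0,r]$ be the maximal interval on which $H>0$ and $N<2$. On it, \eqref{eq:errors} gives
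\[
N\ge-1,\qquad\dot N\ge\mu^2-C\tau^2,\qquad|\dot H/H-2N|\le C\tau(1+\mu).
\]
The first two inequalities imply $N\le\lambda<2$ and $\int_{s_0}^r\mu^2\,ds/s\le C$. So the right side of the third has bounded integral against $ds/s$. This proves the estimates on $(s_0,r]$, and they force $s_0=0$.

In (ii), $f=0$ and $\dot H=2\sE\ge0$. So $H>0$ at all large radii, and then at all radii as in (i). If $N\equiv\lambda$, then $\mu=0$ and $\dot v=\lambda v$.
\end{proof}

For $v=u_0$, both $N(r)$ and $N_u(p_0,r)$ equal $(1+O(r))\sE/H+O(r)$, by \eqref{eq:errors} and the Poincar\'e inequality. The hypothesis of Theorem~\ref{thm:main}, which we assume from now on, therefore gives
\begin{equation}\label{eq:hypothesis}
H(r)>0\ \text{ for small }r,\qquad N(r)\to\tfrac12\ \text{ as }r\to0\qquad(v=u_0).
\end{equation}

\subsection{Frequency-\texorpdfstring{$\frac12$}{1/2} models}

\begin{definition}
Let $\cM$ be the manifold of pairs $m=(\ell,a)$, where $a\in E_0\setminus\{0\}$ and $\ell=\ell_1+i\ell_2:\R^n\to\C$ is affine with $\nabla\ell_1,\nabla\ell_2$ orthonormal. The \emph{model} with parameter $m$ is
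\[
\Phi_m=\pm T_m(\ell^{1/2}),\qquad T_m(w)=(\operatorname{Re}w)a+(\operatorname{Im}w)\gamma(\nabla\ell_2)\gamma(\nabla\ell_1)a.
\]
It satisfies $|\Phi_m|^2=|a|^2|\ell|$. Its zero set $\{\ell=0\}$ is called its \emph{spine}.
\end{definition}

The parameters $(\bar\ell,a)$ and $(e^{2i\phi}\ell,T_m(e^{-i\phi}))$ give the same model. So a model can be written using any $\ell$ as above that vanishes on its spine. When $\ell=z=x_1+ix_2$, we let $i$ act on $E_0$ as $\gamma_2\gamma_1$, and $\Phi_m=\pm z^{1/2}a$. Then $\gamma_1$ and $\gamma_2=\gamma_1i$ are antilinear, the other $\gamma_j$ are complex linear, and
\begin{equation}\label{eq:dbar}
\cD_0=2\gamma_1\partial_{\bar z}+\sum_{j\ge3}\gamma_j\partial_j.
\end{equation}
Hence models are flat solutions. They are characterised by the usual dimension reduction, as in \cite{Tau14,DLS11,LPZ26}.

\begin{lemma}\label{lem:classification}
A nonzero flat solution $\Phi$ that has a zero and satisfies $\int_{B_R}|\Phi|^2=O(R^{n+1})$ as $R\to\infty$ is a model.
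\end{lemma}

\begin{proof}
We use two consequences of Lemma~\ref{lem:frequency}(ii) and Remark~\ref{rmk:compactness} for a nonzero flat solution $\Psi$. First, if $\int_{B_R}|\Psi|^2=O(R^{n+2\lambda})$, then $N\le\lambda$ at every centre and radius. Second, let $q$ be a zero, and let $\lambda_q=N(0+)$ at the centre $q$. Then $\Psi(q+r\,\cdot)/H(r)^{1/2}$ subconverges as $r\to0$ to a flat solution with $H(R)=R^{2\lambda_q}$. This \emph{blow-up} is homogeneous of degree $\lambda_q$. It is continuous and vanishes at $0$, so $\lambda_q>0$.

\textbf{Step 1.} Let $\Psi\ne0$ be a flat solution, homogeneous of degree $\lambda\in(0,\frac12]$, which is invariant along a subspace $V$ and vanishes only on $V$. We claim that $\Psi$ is a model. If $V$ has codimension one, the equation makes $\Psi$ locally constant off $V$, which is impossible. If the codimension is at least three, $\Psi$ has a single-valued harmonic branch on the simply connected set $V^\perp\setminus\{0\}$. The singularity is removable, so $\lambda$ is an integer, which is again impossible. In codimension two, \eqref{eq:dbar} gives $\Psi=\pm z^\lambda a$ with $e^{2\pi i\lambda}=\pm1$, so $\lambda=\frac12$.

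\textbf{Step 2.} No nonzero flat solution is homogeneous of degree $\lambda\in(0,\frac12)$. Otherwise choose one, $\Psi$, whose subspace $V$ of invariant directions has the largest dimension. By Step 1 it has a zero $q\notin V$. A blow-up at $q$ has degree in $(0,\lambda]$ and is invariant along $V$. It is also invariant along $q$, since $\Psi(q+r(x+sq))=(1+rs)^\lambda\Psi(q+rx/(1+rs))$. This contradicts maximality.

\textbf{Step 3.} At each zero of $\Phi$ we now have $\frac12\le N(0+)\le N\le\frac12$. So $\Phi$ is homogeneous of degree $\frac12$ about each of its zeros. Composing dilations with reciprocal factors about two zeros $q,q'$ shows that $\Phi$ is invariant along $\R(q-q')$. Thus $Z_\Phi$ is an affine subspace along which $\Phi$ is invariant, and Step 1 applies.
\end{proof}

Write $u_{q,r}=u_q(r\,\cdot)/\sup_{B_r}|u_q|$.

\begin{proposition}[Blow-ups with moving centres]\label{prop:blowup}
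Let $q_k\in Z_u$, $q_k\to0$ and $r_k\to0$. Along a subsequence, $v_k=u_{q_k,r_k}$ converges locally uniformly to a model $\Phi_{(\ell,a)}$ with $\ell(0)=0$ and $|a|=1$. The convergence is smooth off the spine, and $\dist(\cdot,Z_{v_k})\to|\ell|$ locally uniformly.
\end{proposition}

\begin{proof}
Let $0<\eps<\frac12$. By \eqref{eq:hypothesis}, there is a small $r$ such that $H(r)>0$ and $N(r)+C\kappa^2r^2<\frac12+\eps$ for $u_0$. By continuity, the same holds for $u_q$ with $q$ near $0$. Lemma~\ref{lem:frequency}(i) shows that $v_k$ is defined for large $k$. It also shows, with \eqref{eq:errors}, that $u_{q_k}$ satisfies
\[
\sE(Rr_k)+H(Rr_k)\le CR^{1+2\eps}H(r_k),\qquad1\le R\le r/r_k.
\]
By Remark~\ref{rmk:compactness}, $u_{q_k}(r_k\,\cdot)/H(r_k)^{1/2}$ subconverges to a flat solution that vanishes at $0$ and has $H(1)=1$. Since $C$ does not depend on $\eps$, the limit has $H(R)\le CR$ for $R\ge1$. It is a model by Lemma~\ref{lem:classification}, and normalising by the supremum gives $|a|=1$.

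By uniform convergence, zeros of $v_k$ accumulate only on the spine. Conversely, fix a closed disc centred on the spine and normal to it. If $v_k$ had no zero on the disc, it would have a continuous branch there. For large $k$ this is impossible, because the branches of the model change sign around the boundary circle.
\end{proof}

\section{Excess decay}\label{sec:decay}

\subsection{A Liouville theorem}
Fix the model $\pm z^{1/2}a$ with $|a|=1$. Write $z=\rho e^{i\theta}$ and $v=v^\parallel a+v^\perp$ as in the introduction. A perturbation $w$ of the model changes sign together with $z^{1/2}$, so $W=z^{1/2}w$ is single-valued on $\R^n\setminus P$. By \eqref{eq:dbar} and $2\partial_{\bar z}=e^{i\theta}(\partial_\rho+i\rho^{-1}\partial_\theta)$,
\begin{equation}\label{eq:L}
LW:=z^{1/2}\cD_0(z^{-1/2}W)=\gamma_1\partial_\rho W+\gamma_2\rho^{-1}\partial_\theta W+\sum_{j\ge3}\gamma_j\partial_jW.
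\end{equation}
We set
\[
D'=(\partial_\rho,D_y),\qquad\bD W=(D'W,\ \rho^{-1}\partial_\theta W,\ \rho^{-1}W^\perp).
\]
The last entry encodes the condition $W|_P\in\C a$, which says that the singular part of $w$ comes from moving the spine (compare \cite{Tak17}). Let $\cK$ be the space of fields
\[
W=b(y)a+\rho\,c(\theta),\qquad b:\R^{n-2}\to\C\ \text{affine},\quad c\in C^\infty(S^1;E_0).
\]
For $W\in\cK$, the quantity $\bD W$ depends only on $\theta$, so $D'\bD W=0$.

\begin{lemma}[Liouville theorem]\label{lem:liouville}
Let $0\le\sigma<1$. If $W$ is smooth on $\R^n\setminus P$, with $LW=0$ and $|D'\bD W|\le C\rho^{\sigma-1}$, then $W\in\cK$.
\end{lemma}

\begin{proof}
Expand $W=\sum_{\nu\in\mathbb Z}e^{i\nu\theta}W_\nu(\rho,y)$ and put $\Delta'=\partial_\rho^2+\Delta_y$. As $z^{-1/2}W$ is harmonic,
\[
\Delta'W_\nu=\nu(\nu-1)\rho^{-2}W_\nu\qquad\text{on }\{\rho>0\}.
\]

\textbf{Case 1: The modes $\nu\ne0,1$.} The equation and the hypothesis give $|W_\nu|\le C\rho^{1+\sigma}$. Also $\Delta'|W_\nu|\ge2\rho^{-2}|W_\nu|$ where $W_\nu\ne0$. So for $\eps>0$ the function $(|W_\nu|-\eps\rho^2)_+$ is subharmonic and bounded, and it vanishes for $\rho=0$ and for large $\rho$. By the maximum principle in a slab it is zero. Hence $W_\nu=0$.

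\textbf{Case 2: The functions $W_1$ and $W_0^\perp$.} Let $f$ be either one. It is harmonic, and the last two entries of $\bD W$ give $|D'(f/\rho)|\le C\rho^{\sigma-1}$. Put $R=2+\rho+|y|$ and integrate along the segments joining $(1,0)$, $(R,0)$, $(R,y)$ and $(\rho,y)$. This gives
\[
|f|\le C\rho\,(R^\sigma\log R+|\log\rho|).
\]
The odd reflection of $f$ is therefore an entire harmonic function of subquadratic growth. So $f$ is $\rho$ times a constant vector.

\textbf{Case 3: The function $W_0^\parallel$.} We use the Dirac equation as in \cite[Lemma 4.1]{LPZ26}. Averaging $LW=0$ in $\theta$ gives $\partial_\rho W_0=\sum_{j\ge3}\gamma_1\gamma_j\partial_jW_0$, and $\partial_jW_0\in\C a$ by Case 2. Both $\gamma_1\gamma_j$ and $i\gamma_1\gamma_j=-\gamma_2\gamma_j$ are skew, so $\gamma_1\gamma_j$ maps $\C a$ into its orthogonal complement. Hence $W_0^\parallel$ does not depend on $\rho$. Letting $\rho\to\infty$ in $|D_y^2W_0^\parallel|\le C\rho^{\sigma-1}$ shows that it is affine.
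\end{proof}

\subsection{Nearby models}

\begin{lemma}\label{lem:variations}
Let $\varphi$ range over the derivatives of $m\mapsto\Phi_m$ at $(z,a)$ along tangent vectors to $\cM$. Then $z^{1/2}\varphi$ ranges over $\cK\cap\ker L$.
\end{lemma}

\begin{proof}
If $T'$ and $\ell'$ are the variations of $T_m$ and $\ell$, then $z^{1/2}\varphi=z^{1/2}T'(z^{1/2})+\frac12\ell'a$. This lies in $\cK$, with $b(y)=\frac12\ell'(0,y)$. It lies in $\ker L$ because models are flat solutions. Every affine $b$ occurs, since $\ell'=2b(y)$ preserves orthonormality to first order. It remains to consider $W\in\cK\cap\ker L$ with $b=0$. By \eqref{eq:dbar} it is holomorphic in $z$, and it is homogeneous of degree one. So $W=za'$ for some $a'\in E_0$, which comes from varying $a$.
\end{proof}

\begin{lemma}\label{lem:parameters}
Let $m$ lie in a fixed compact subset of $\cM$, and let $B\subset B_R$ be a ball of radius $1/R$, with $R$ fixed. If $\Phi'$ is a model and $\eps=\sup_B\cG(\Phi',\Phi_m)$ is small enough, then $\Phi'=\Phi_{m'}$ for some $m'$ with $|m'-m|\le C\eps$.
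\end{lemma}

\begin{proof}
We have $|\Phi_m|^4=|a|^4|\Pi x-x_0|^2$, where $\Pi$ is the orthogonal projection normal to the spine and $x_0$ is the point of the spine nearest to $0$. The quadratic polynomials $|\Phi_m|^4$ and $|\Phi'|^4$ differ by $O(\eps)$ on $B$, hence so do their coefficients. The trace of the quadratic part, the quadratic part and the linear part show in turn that $|a|$, $\Pi$ and $x_0$ change by $O(\eps)$. We can therefore write $\Phi'=\Phi_{(\ell',a')}$ with $\ell'=\ell+O(\eps)$. Evaluating at a point of $B$ with $|\ell|\ge1/(2R)$ gives $\pm a'=a+O(\eps)$, and the sign of $a'$ is ours to choose.
\end{proof}

\subsection{Improvement of the excess}
For $q\in Z_u$ near $0$ and small $r$, define
\[
\Omega_{q,r}=\{x\in B_1:\dist(x,Z_{u_{q,r}})>\tfrac18\},\qquad
\cE(q,r)=\inf_{m\in\cM}\ \sup_{\Omega_{q,r}}\cG(u_{q,r},\Phi_m).
\]
Letting $a\to0$ shows that $\cE\le1$.

\begin{proposition}\label{prop:improve}
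There is $R\ge2$ such that, whenever $q\in Z_u$ and $|q|+r\le R^{-2}$,
\[
\cE(q,r)\le\tfrac12\sup\{\cE(q',r'):q'\in Z_u,\ |q'-q|\le Rr,\ r/R\le r'\le Rr\}+Rr.
\]
\end{proposition}

\begin{proof}
Suppose that for every large integer $R=k$ the inequality fails at some $(q_k,r_k)$. Put $\eps_k=\cE(q_k,r_k)$. Then $r_k/\eps_k\to0$, and every excess in the supremum is at most $2\eps_k$. By Proposition~\ref{prop:blowup}, after passing to a subsequence and rotating the coordinates, $v_k=u_{q_k,r_k}\to\pm z^{1/2}a$. In particular $\eps_k\to0$. Off $P$ we always use the local branches close to a chosen branch of $z^{1/2}a$.

\textbf{Step 1: A model on each ball away from $P$.} For $x=(z,y)\notin P$, let $\rho=|z|$ and $B^x=B_{\rho/2}(x)$. We claim that, for $k$ large depending on $x$, there is $m_k^x\in\cM$ with
\begin{equation}\label{eq:local-model}
\cG(v_k,\Phi_{m_k^x})\le5\eps_k\rho^{1/2}\qquad\text{on }B^x.
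\end{equation}
By Proposition~\ref{prop:blowup}, $v_k$ has zeros $x_k\to(0,y)$. Let $q_k'=q_k+r_k\Lambda(q_k)x_k$ and $r_k'=2\rho r_k$, so that $\cE(q_k',r_k')\le2\eps_k$. By definition,
\[
v_k\bigl(x_k+2\rho\Lambda(q_k)^{-1}\Lambda(q_k')X\bigr)=c_k\,u_{q_k',r_k'}(X),\qquad c_k\to(2\rho)^{1/2}.
\]
For large $k$, the set $x_k+2\rho\,\Omega_{q_k',r_k'}$ contains $B^x$. We have $\Lambda(q_k)^{-1}\Lambda(q_k')=\mathrm{Id}+O(r_k)$, and $v_k$ is bounded in $C^1$ near $\overline{B^x}$. So replacing this matrix by the identity costs $O(r_k)=o(\eps_k)$. This proves \eqref{eq:local-model}.

\textbf{Step 2: The linear limit.} Fix $x_*\notin P$ and let $m_k=m_k^{x_*}$. By Lemma~\ref{lem:parameters} we may assume that $m_k\to(z,a)$. Each $B^x$ is joined to $B^{x_*}$ by a finite chain of overlapping balls of the same kind. Applying Lemma~\ref{lem:parameters} on the overlaps, we may take $|m_k^x-m_k|\le C_x\eps_k$. Therefore
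\[
w_k=(v_k-\Phi_{m_k})/\eps_k
\]
is locally bounded off $P$. Moreover $\cD_0w_k=\cD_0v_k/\eps_k=O(r_k/\eps_k)$ locally, with all derivatives. By interior estimates, a subsequence of $z^{1/2}w_k$ converges smoothly on compact subsets of $\R^n\setminus P$ to a field $W=z^{1/2}w$ with $LW=0$.

Fix $x$. Along a further subsequence, $(m_k^x-m_k)/\eps_k$ converges to a tangent vector to $\cM$. If $\varphi^x$ is the corresponding variation of the model, then \eqref{eq:local-model} gives $|w-\varphi^x|\le5\rho^{1/2}$ on $B^x$. This difference is harmonic, and $z^{1/2}\varphi^x\in\cK$ by Lemma~\ref{lem:variations}. Hence
\[
|D'\bD W(x)|=|D'\bD(z^{1/2}(w-\varphi^x))(x)|\le C/\rho,
\]
with $C$ independent of $x$.

\textbf{Step 3: A better model.} By Lemma~\ref{lem:liouville} with $\sigma=0$ and Lemma~\ref{lem:variations}, $w$ is the variation of the model along some tangent vector. Choose $m_k'\in\cM$ such that $(m_k'-m_k)/\eps_k$ converges to this vector. Then $v_k-\Phi_{m_k'}=o(\eps_k)$ uniformly on $B_1\cap\{\rho\ge\frac1{10}\}$. This set contains $\Omega_{q_k,r_k}$ for large $k$, which contradicts the definition of $\eps_k$.
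\end{proof}

\begin{corollary}\label{cor:decay}
There is $\alpha\in(0,\frac12]$ such that $\cE(q,r)\le4r^\alpha$ for all $q\in Z_u$ near $0$ and all small $r$.
\end{corollary}

\begin{proof}
Choose $j$ with $R^j\le r^{-1/2}<R^{j+1}$, and apply Proposition~\ref{prop:improve} $j$ times. Every pair $(q',r')$ that occurs has $r'\le r^{1/2}$ and $|q'-q|\le2r^{1/2}$, so this is allowed when $|q|+3r^{1/2}\le R^{-2}$. Since $\cE\le1$, we get $\cE(q,r)\le2^{-j}+2r^{1/2}$. Take $\alpha=\log2/(2\log R)$.
\end{proof}

\subsection{Tangent estimates and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Let $q\in Z_u$ be near $0$ and let $r=2^{-j}r_0$, with $r_0$ small and fixed. By Proposition~\ref{prop:blowup}, on $B_1$ the map $u_{q,r}$ is as close as we wish to a model with $\ell(0)=0$ and $|a|=1$, and the distance to its zero set is close to $|\ell|$. So the sets $r\Omega_{q,r}$ and $\frac r2\Omega_{q,r/2}$ share a ball of radius $r/10$. This ball contains no zero of $u_q$. Hence $Z_u$ has no Lebesgue density point near $0$, and it has measure zero there.

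\textbf{Step 1: The model at $q$.} Choose a model within $5r^\alpha$ of $u_{q,r}$ on $\Omega_{q,r}$. By Lemma~\ref{lem:parameters} it has a parameter close to that of the model just mentioned. Undoing the normalisation, we obtain $(\ell^r,a^r)\in\cM$ such that $|\ell^r(0)|\le r$, the number $|a^r|r^{1/2}$ is comparable to $\sup_{B_r}|u_q|$, and
\[
|\ell^r|\ge r/10,\qquad\cG(u_q,\Phi_{(\ell^r,a^r)})\le C|a^r|r^{1/2+\alpha}\qquad\text{on }r\Omega_{q,r}.
\]
Apply Lemma~\ref{lem:parameters}, rescaled, on the shared ball. It lets us choose the parameters successively so that
\[
\frac{|a^{r/2}-a^r|}{|a^r|}+|\nabla\ell^{r/2}-\nabla\ell^r|+\frac{|\ell^{r/2}(0)-\ell^r(0)|}r\le Cr^\alpha.
\]
Summing, we find that they converge to some $m_q=(\ell^0,a^0)\in\cM$ with $\ell^0(0)=0$, and that the same inequality holds with $m_q$ in place of $(\ell^{r/2},a^{r/2})$. All the $|a^r|$ are comparable to $|a^{r_0}|$, which is bounded above and below uniformly for $q$ near $0$. Thus
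\begin{equation}\label{eq:tangent}
|\ell^0|\ge r/20,\qquad\cG(u_q,\Phi_{m_q})\le Cr^{1/2+\alpha}\qquad\text{on }r\Omega_{q,r}.
\end{equation}

\textbf{Step 2: Continuity at $0$.} Fix $r$. As $q\to0$, we have $u_q\to u_0$ uniformly, and $r\Omega_{q,r}$ and $r\Omega_{0,r}$ eventually share a ball of radius $r/10$. By \eqref{eq:tangent}, homogeneity and Lemma~\ref{lem:parameters}, $\Phi_{m_q}$ then has a parameter within $Cr^\alpha$ of $m_0$. As $r$ is arbitrary, we may arrange that $m_q\to m_0$. Rotate the coordinates and multiply $u$ by a constant so that $m_0=(z,a)$ with $|a|=1$. Then $T_q=T_{m_q}$ and $\ell_q=\ell^0\circ\Lambda(q)^{-1}$ satisfy (i).

\textbf{Step 3: Derivatives.} Given $x,q,d$ as in (ii), take $r=2^{-j}r_0\in[2d,4d)$. The ball $B_{d/4}(x)$ lies in $q+\Lambda(q)\,r\Omega_{q,r}$. On it, \eqref{eq:tangent} gives $|\ell_q(\cdot-q)|\ge d/10$ and, for matching branches, $|u-\Phi_q|\le Cd^{1/2+\alpha}$. The principal part of $\cD$ frozen at $q$ annihilates $\Phi_q$. So the $k$-th derivatives of $\cD(u-\Phi_q)=-\cD\Phi_q$ are $O(d^{1/2-k})$ there, and interior estimates give \eqref{eq:asymptotics}.
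\end{proof}

\part{Higher regularity of the branching locus}

\section{Partial Legendre transform and weighted spaces}\label{sec:legendre}

\subsection{Partial Legendre transform}
We use the normalisation of Theorem~\ref{thm:asymptotics} and the maps \eqref{eq:legendre}. Points in the image of $\Theta$ are again written $(z,y)$, with $z=\rho e^{i\theta}$.

\begin{proposition}[Initial estimates]\label{prop:initial}
The map $\Theta$ is a bi-Lipschitz homeomorphism between neighbourhoods of $0$, and there $\mathcal B_u=Z_u=\Theta^{-1}(P)$. The field $W=\widetilde W\circ\Theta^{-1}$ is Lipschitz, is smooth off $P$, vanishes at $0$, and satisfies
\begin{equation}\label{eq:inverse}
\Theta^{-1}(z,y)=(z-2W^\parallel,y),\qquad u\circ\Theta^{-1}=\pm(z^{1/2}a+z^{-1/2}W^\perp).
\end{equation}
For every $k\ge0$,
\begin{equation}\label{eq:initial}
\rho^k|D^k\bD W|\to0\ \text{ as }(z,y)\to0,\qquad\rho^{k+1}|D^kD'\bD W|\le C_k\rho^\alpha.
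\end{equation}
\end{proposition}

\begin{proof}
Let $x,q,d$ be as in Theorem~\ref{thm:asymptotics}(ii), and define $\Theta_q,\widetilde W_q$ by \eqref{eq:legendre} with $\Phi_q$ in place of $u$. Note that $\Theta(q)=\Theta_q(q)\in P$ and $\widetilde W(q)=\widetilde W_q(q)\in\C a$. Rescale each of these four maps $f$ to $d^{-1}(f(q+d\,\cdot)-f(q))$, and take its jet of any fixed order at the unit vector $(x-q)/d$. This vector stays a definite distance from $P$. By Theorem~\ref{thm:asymptotics}, as $x\to0$ the rescaled jets satisfy
\begin{equation}\label{eq:jets}
(\Theta,\widetilde W)=(\Theta_q,\widetilde W_q)+O(d^\alpha),\qquad(\Theta_q,\widetilde W_q)=(\mathrm{id},0)+o(1).
\end{equation}

In particular $|\zeta(x)|$ is comparable to $d$, and $D\Theta\to\mathrm{Id}$, $D\widetilde W\to0$ off $Z_u$. The continuous maps $\zeta$ and $\widetilde W+\frac12za$ vanish on $Z_u$ and have bounded derivatives off it, so they are Lipschitz. As $Z_u$ has measure zero, $\Theta-\mathrm{id}$ has Lipschitz constant at most $\frac12$ near $0$. Hence $\Theta$ is bi-Lipschitz onto a neighbourhood of $0$, with $\Theta^{-1}(P)=Z_u$, and it is a diffeomorphism off $Z_u$. Solving \eqref{eq:legendre} gives \eqref{eq:inverse}. Since $z$ has no continuous square root near a point of $P$, every zero is a branch point.

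By the chain rule, the values at $\Theta(x)$ of the scale-invariant quantities $\rho^kD^k\bD W$ and $\rho^{k+1}D^kD'\bD W$ are smooth functions of the rescaled jets. The first function vanishes at the jets of $(\mathrm{id},0)$. We claim that the second vanishes at those of $(\Theta_q,\widetilde W_q)$. Indeed, on each half-hyperplane bounded by the spine of $\Phi_q$, the map $\Phi_q$ is a constant vector times the square root of an affine function. So $\Theta_q$ maps this half-hyperplane affinely onto a set $\{\theta=\text{const}\}$, and $\widetilde W_q$ is affine on it, with values in $\C a$ along the spine. Thus $\widetilde W_q\circ\Theta_q^{-1}\in\cK$, which proves the claim. Now \eqref{eq:initial} follows from \eqref{eq:jets}.
\end{proof}

\subsection{Weighted spaces}
Fix $\sigma=\alpha/2$. For a function $F$ on $B_2\setminus P$ or $\R^n\setminus P$, with values in a finite-dimensional space, set
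\[
\|F\|_*=\sup|F|+\sup_{0<|x-x'|<\rho(x)/4}\Bigl(\frac{\rho(x)}{|x-x'|}\Bigr)^{1/2}|F(x)-F(x')|,\qquad[F]=\|\rho^{1-\sigma}D'F\|_*.
\]
We use three spaces.
\begin{itemize}
\item $\cY$ is the Banach space of functions on $B_2\setminus P$ with $\|F\|_\cY=\|F\|_*+[F]<\infty$.
\item $\cV$ is the Banach space of Lipschitz maps $V:B_2\to E_0$ with $\|V\|_\cV=\|V\|_\cY+\|\bD V\|_\cY<\infty$.
\item $\cX\subset\cV$ is the closed subspace of maps vanishing outside $B_1$. We extend them by zero to $\R^n$, which does not change the norms.
\end{itemize}
The space $\cY$ contains $e^{i\theta}$ and all smooth functions on $\overline{B_2}$. If $V$ vanishes somewhere, then
\begin{equation}\label{eq:poincare}
\|V\|_\cY\le C\|\bD V\|_*.
\end{equation}

\begin{lemma}\label{lem:spaces}
\textnormal{(i)} Let $F_0\in\cY$, and let $f$ be smooth (resp.\ real-analytic) near the closure of its range. Then $F\mapsto f\circ F$ is a smooth (resp.\ real-analytic) map into $\cY$ near $F_0$.

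\textnormal{(ii)} Let $F\in C^{1/2}_\loc(\R^n\setminus P)$ with $[F]<\infty$. As a function of $(\rho,y)$ with values in $C^{1/2}(S^1)$, $F$ is $\sigma$-H\"older continuous up to $\rho=0$, with constant $C[F]$.

\textnormal{(iii)} Every $Y\in\cX$ satisfies $\|Y\|_\cV\le C[\bD Y]$.
\end{lemma}

\begin{proof}
(i) The product and chain rules give $\|FG\|_\cY\le C\|F\|_\cY\|G\|_\cY$ and, for $F$ near $F_0$, $\|f\circ F\|_\cY\le C\|f\|_{C^2}$. Here the $C^2$ norm is taken on a fixed neighbourhood of the closure of the range. So in Taylor's formula for $f(F+G)$, the term and the remainder of order $k$ have norm at most $C^{k+1}\|D^kf\|_{C^2}\|G\|_\cY^k/k!$. This gives both assertions.

(ii) The $C^{1/2}(S^1)$-valued function is locally Lipschitz with constant $C[F]\rho^{\sigma-1}$. Join two points at distance $\delta$ by raising $\rho$ by $\delta$, moving along a segment, and lowering $\rho$ by $\delta$. The integral of $\rho^{\sigma-1}$ along this path is at most $C\delta^\sigma$.

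(iii) As $F=\bD Y$ vanishes for $\rho\ge1$, part (ii) bounds $F$ and its H\"older quotients in $\theta$ by $C[F]$. The weighted quotients in $(\rho,y)$ are bounded by $C\sup\rho|D'F|\le C[F]$. Now use \eqref{eq:poincare}.
\end{proof}

\subsection{The transformed equation}
For small $s>0$, the spinor $u^s=s^{-1/2}u(s\,\cdot)$ is annihilated by the operator \eqref{eq:dirac} with coefficients $\Lambda(s\,\cdot)$ and $s\Gamma(s\,\cdot)$. Its chart is $\Theta^s=s^{-1}\Theta(s\,\cdot)$ and its transform is $W^s=s^{-1}W(s\,\cdot)$. By \eqref{eq:initial} and \eqref{eq:poincare},
\begin{equation}\label{eq:small}
\|W^s\|_\cV\to0\qquad\text{as }s\to0.
\end{equation}

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For small $(s,t,V)\in\R\times\R^{n-2}\times\cV$, put
\[
X=(z-2V^\parallel,\ y+\chi t),\qquad U=z^{1/2}a+z^{-1/2}V^\perp,
\]
and define
\begin{equation}\label{eq:F}
\cF(s,t,V)=z^{1/2}\Bigl(\sum_j\gamma_j\,DU\,(DX)^{-1}\Lambda_j(sX)+s\Gamma(sX)U\Bigr).
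\end{equation}
By the chain rule, $\cF(s,t,V)=0$ whenever $u^s\circ X=\pm U$.

\begin{lemma}\label{lem:equation}
Near $(0,0,0)$, the map $\cF$ is smooth (resp.\ real-analytic) with values in $\cY$, and $D_V\cF(0,0,0)=L$.
\end{lemma}

\begin{proof}
We have
\[
z^{1/2}U=za+V^\perp,\qquad z^{1/2}\partial_jU=\tfrac12(\partial_jz)(a-z^{-1}V^\perp)+\partial_jV^\perp.
\]
If an endomorphism $G$ of $E_0$ has complex linear part $G_+$ and antilinear part $G_-$, then $z^{1/2}Gz^{-1/2}=G_++e^{i\theta}G_-$. So $\cF$ is pointwise a smooth (resp.\ real-analytic) function of $s$, $t$, $V$, $\bD V$ and the fixed elements $x$, $e^{i\theta}$, $\chi$, $D\chi$ of $\cY$. Lemma~\ref{lem:spaces}(i) gives the first claim.

At $(0,0,0)$, the variation of the $j$-th column of $DU(DX)^{-1}$ in the direction $V$ is $\partial_j(z^{-1/2}V^\perp)+z^{-1/2}(\partial_jV^\parallel)a$. Apply $\gamma_j$ and sum. Since $z^{-1/2}$ is holomorphic, \eqref{eq:dbar} shows that the result is $\cD_0(z^{-1/2}V)$.
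\end{proof}

\section{The frozen operator}\label{sec:frozen}

Off $P$, the operator $L$ is locally conjugate to $\cD_0$. So the classical interior Schauder estimate applies: if $V$ is continuous and $LV\in C^{1/2}$ on a ball with closure disjoint from $P$, then on any smaller concentric ball $\|V\|_{C^{1,1/2}}\le C(\|LV\|_{C^{1/2}}+\sup|V|)$. The Liouville theorem turns this into an estimate up to $P$.

\begin{proposition}[Schauder estimate]\label{prop:schauder}
Every $Y\in\cX$ satisfies $\|Y\|_\cV\le C\|LY\|_\cY$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:spaces}(iii), it suffices to prove $[\bD Y]\le C[LY]$. Suppose instead that $[\bD Y_k]=1$ and $[LY_k]\to0$. On $\R^n\setminus P$, both seminorms are invariant under translations in $y$ and under $Y\mapsto s^{-1-\sigma}Y(s\,\cdot)$. Giving up the support condition, we may therefore assume that
\begin{equation}\label{eq:nontrivial}
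\|D'\bD Y_k\|_{C^{1/2}(K)}\ge c>0,\qquad K=\{\tfrac12\le\rho\le2,\ |y|\le1\}.
\end{equation}

We first remove the leading part of $Y_k$ at the origin. Since $\rho^{-1}Y_k^\perp$ is bounded, $Y_k(0)\in\C a$. So applying $\bD$ to $s^{-1}(Y_k(s\,\cdot)-Y_k(0))$ gives $(\bD Y_k)(s\,\cdot)$. By Lemma~\ref{lem:spaces}(ii), as $s\to0$ this converges uniformly on bounded sets to a function of $\theta$. Hence $s^{-1}(Y_k(s\,\cdot)-Y_k(0))$ converges to a field $Y_k^0$ for which $\bD Y_k^0$ is that function. Replace $Y_k$ by $Y_k-Y_k(0)-Y_k^0$. This does not change $D'\bD Y_k$. It does not change $D'LY_k$ either, because by \eqref{eq:L} $LY$ is a constant linear function of $\bD Y$.

Now $Y_k(0)=0$, and $\bD Y_k$ and $LY_k$ vanish at $(\rho,y)=(0,0)$ for all $\theta$. By Lemma~\ref{lem:spaces}(ii) and $[LY_k]\to0$,
\[
|\bD Y_k|\le C|x|^\sigma,\qquad LY_k\to0\ \text{ in }C^{1/2}_\loc(\R^n\setminus P).
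\]
A subsequence of $Y_k$ converges locally uniformly to a field $Y$ with $|Y|\le C|x|^{1+\sigma}$. Off $P$ it solves $LY=0$, so it is smooth there, and $|D'\bD Y|\le\rho^{\sigma-1}$. Lemma~\ref{lem:liouville} gives $Y\in\cK$, and the decay at the origin forces $Y=0$.

By the interior estimate, $Y_k\to0$ in $C^{1,1/2}_\loc$ off $P$. Next,
\[
LD_yY_k=D_yLY_k,\qquad L\partial_\rho Y_k=\partial_\rho LY_k+\gamma_2\rho^{-2}\partial_\theta Y_k,
\]
and the right sides tend to zero in $C^{1/2}_\loc$. So $D'Y_k\to0$ in $C^{1,1/2}_\loc$ as well. This contradicts \eqref{eq:nontrivial}.
\end{proof}

\section{Tangential smoothness and real analyticity}\label{sec:tangential}

We do not claim that $L:\cX\to\cY$ is onto. Surjectivity is not needed, because we already have a family of solutions and want only its regularity.

\subsection{Regularity of an implicit function}

\begin{lemma}\label{lem:implicit}
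Let $\cX,\cY$ be Banach spaces, and let $G$ be a smooth (resp.\ real-analytic) map from a neighbourhood of $(0,0)$ in $\R^l\times\cX$ to $\cY$. Suppose that $D_YG(0,0)$ is bounded below. If $t\mapsto Y(t)$ is continuous, with $Y(0)=0$ and $G(t,Y(t))=0$, then $Y$ is smooth (resp.\ real-analytic) near $0$.
\end{lemma}

\begin{proof}
For small $t$, the operators $G_1(t)=D_YG(t,Y(t))$ are uniformly bounded below. Write $\delta_hY=Y(t+h)-Y(t)$. Taylor's formula gives
\[
G_1(t)\,\delta_hY=-D_tG(t,Y(t))h+o(|h|+\|\delta_hY\|).
\]
Thus $\delta_hY=O(|h|)$, and the difference quotients in each direction are Cauchy. So $\partial_jY$ exists, and $G_1\partial_jY=-(\partial_{t_j}G)(t,Y(t))$.

In general, if $G_1V=f$ with $G_1$ and $f$ of class $C^k$, then $V$ is of class $C^k$. Indeed, the identity $G_1(t+h)\delta_hV=\delta_hf-(\delta_hG_1)V(t)$ shows that $V$ is continuous. For $k\ge1$ it also shows that $\partial_jV$ exists and solves $G_1\partial_jV=\partial_jf-(\partial_jG_1)V$, so induction on $k$ applies. Taking $V=\partial_jY$, we see that $Y\in C^k$ implies $Y\in C^{k+1}$. Hence $Y$ is smooth.

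In the analytic case, $\|D^jG\|\le C^jj!$ near $(0,0)$ for $j\ge1$. Fix a small $t$ and a unit vector $h$, and let $Y_k$ be the $k$-th Taylor coefficient of $\lambda\mapsto Y(t+\lambda h)$. The coefficient of $\lambda^k$ in $G(t+\lambda h,Y(t+\lambda h))=0$ expresses $G_1(t)Y_k$ through $h,Y_1,\dots,Y_{k-1}$. By induction $\|Y_k\|\le\omega_k$, where $\omega=\sum_{k\ge1}\omega_k\lambda^k$ solves
\[
\omega=C\lambda+\sum_{j\ge2}C^j(\lambda+\omega)^j
\]
with a larger $C$. This series converges near $0$, by the analytic implicit function theorem in one variable. So $\|Y_k\|\le C_1^k$ for $k\ge1$, uniformly in $t$ and $h$, and $Y$ is real-analytic.
\end{proof}

\subsection{Tangential regularity}

\begin{proof}[Proof of Theorems~\ref{thm:higher} and~\ref{thm:main}]
Proposition~\ref{prop:initial} shows that $\Theta$ is bi-Lipschitz and that $\mathcal B_u=Z_u$ is the stated graph. By \eqref{eq:small} and Lemma~\ref{lem:equation}, $D_V\cF(s,0,W^s)\to L$ in operator norm as $s\to0$. By Proposition~\ref{prop:schauder}, we can fix a small $s>0$ for which this operator is bounded below on $\cX$. Define
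\[
G(t,Y)=\cF(s,t,W^s+Y),\qquad(t,Y)\in\R^{n-2}\times\cX\ \text{ small}.
\]

For small $t$, the map $\Psi_t(z,y)=(z,y+\chi t)$ is a diffeomorphism equal to the identity outside $B_1$. Let
\[
Y(t)=W^s\circ\Psi_t-W^s.
\]
For $V=W^s\circ\Psi_t$, formula \eqref{eq:inverse} shows that the maps in \eqref{eq:F} satisfy $X=(\Theta^s)^{-1}\circ\Psi_t$ and $u^s\circ X=\pm U$. So this $V$ solves $\cF(s,t,V)=0$.

We check that $t\mapsto Y(t)$ is a continuous map into $\cX$. We have
\[
\bD(W^s\circ\Psi_t)=(\bD W^s)\circ\Psi_t+(D'\chi,\ \rho^{-1}\partial_\theta\chi,\ 0)\,(t\cdot D_yW^s)\circ\Psi_t.
\]
As $\Psi_t$ preserves $\rho$ and $\theta$, \eqref{eq:initial} shows that $Y(t)\in\cX$, with $\rho^{k+1}|D^kD'\bD Y(t)|\le C\rho^\alpha$ for $k=0,1$, uniformly in $t$. The region $\{\rho<\delta\}$ therefore contributes at most $C\delta^{\alpha-\sigma}$ to $[\bD Y(t)-\bD Y(t')]$. The contribution of the rest tends to zero as $t'\to t$, since $Y$ is jointly smooth in $t$ and $x$ off $P$. Continuity follows from $\sigma<\alpha$ and Lemma~\ref{lem:spaces}(iii).

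Thus $G(t,Y(t))=0$, and Lemma~\ref{lem:implicit} shows that $t\mapsto Y(t)\in\cX$ is smooth (resp.\ real-analytic) near $0$. On $B_{1/2}$,
\[
W^s(z,y+t)=W^s(z,y)+Y(t)(z,y),
\]
and the norm of $\cX$ controls the supremum. This gives the bounds on $D_y^kW$ in Theorem~\ref{thm:higher}. In particular $y\mapsto-2W^\parallel(0,y)$ is smooth (resp.\ real-analytic). Its graph is $\mathcal B_u$ near $p_0$, which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{KNS78}

\bibitem[AN67]{AN67} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[Ang90]{Ang90} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem[BC19]{BC19} S.~Brendle and K.~Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. \textbf{217} (2019), 35--76; arXiv:1711.00823.

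\bibitem[CH26]{CH26} J.~Chen and S.~He, \emph{Examples of $\mathbb Z/2$-harmonic $1$-forms}, arXiv:2609.18915.

\bibitem[DLS11]{DLS11} C.~De~Lellis and E.~Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[KNS78]{KNS78} D.~Kinderlehrer, L.~Nirenberg and J.~Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. \textbf{34} (1978), 86--119.

\bibitem[KRS17]{KRS17} H.~Koch, A.~R\"uland and W.~Shi, \emph{The variable coefficient thin obstacle problem: higher regularity}, Adv. Differential Equations \textbf{22} (2017), 793--866; arXiv:1605.02002.

\bibitem[Kru14]{Kru14} B.~Krummel, \emph{Constant frequency and the higher regularity of branch sets}, arXiv:1410.7339.

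\bibitem[KW13]{KW13} B.~Krummel and N.~Wickramasekera, \emph{Fine properties of branch point singularities: two-valued harmonic functions}, arXiv:1311.0923.

\bibitem[LPZ26]{LPZ26} Y.~Li, D.~Parise and Y.~Zhang, \emph{On the regularity of branching loci for $\mathbb Z_2$-harmonic spinors}, arXiv:2611.21174.

\bibitem[Par23]{Par23} G.~J. Parker, \emph{Deformations of $\mathbb Z_2$-harmonic spinors on $3$-manifolds}, arXiv:2301.06245.

\bibitem[Sim93]{Sim93} L.~Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. \textbf{38} (1993), 585--652.

\bibitem[Sim97]{Sim97} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem[Tak17]{Tak17} R.~Takahashi, \emph{Index theorem for $\mathbb Z/2$-harmonic spinors}, arXiv:1705.01954.

\bibitem[Tau14]{Tau14} C.~H. Taubes, \emph{The zero loci of $\mathbb Z/2$ harmonic spinors in dimension $2$, $3$ and $4$}, arXiv:1407.6206.

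\bibitem[Zha17]{Zha17} B.~Zhang, \emph{Rectifiability and Minkowski bounds for the zero loci of $\mathbb Z/2$ harmonic spinors in dimension $4$}, arXiv:1712.06254.

\end{thebibliography}
\end{document}
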